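\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\emph{\textbf{Step #1.} #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{\bf A four-point maximum principle for the propagation of weak log-concavity}
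\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaintron, Conforti and Eichinger showed that generalised heat semigroups preserve a weak form of log-concavity, using stochastic control and coupling by reflection. We give an elementary proof of their theorem. Once integrated along a segment, weak log-concavity becomes an inequality between the values of the solution at four aligned points, and this inequality follows from the first and second derivative tests at a minimum. The equation is not differentiated, and neither growth estimates nor boundary estimates are needed. The same argument covers time-dependent and direction-dependent profiles for Hamilton-Jacobi-Bellman (HJB) equations. A separate maximum principle gives the extension to norms that are not adapted to the diffusion matrix.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

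Let $U,V:\R^d\to\R$ be smooth potentials, and consider the generalised heat operator
\[
\L\varphi:=-\nabla U\cdot\nabla\varphi+\tfrac12\Delta\varphi-V\varphi .
\]
For a positive function $\varphi$, we write $\S_t\varphi$ for the minimal positive solution of $\partial_t w=\L w$ with $w_0=\varphi$, which is the one given by the Feynman-Kac formula. All statements refer to time intervals on which this solution exists.

\medskip
\noindent\textbf{1. Preservation of weak log-concavity.}
When $U\equiv0$ and $V$ is convex, $\S_t$ preserves log-concavity \cite{BL76}. A substitute for non-convex potentials was found by Chaintron, Conforti and Eichinger \cite{CCE25}. It involves the \emph{weak semiconvexity profile} of a $\C^1$ function $g$ and the \emph{reciprocal potential},
\[
\kappa_g(r):=r^{-2}\inf_{|x-\hat x|=r}\langle\nabla g(x)-\nabla g(\hat x),x-\hat x\rangle,
\qquad
\A_U:=\tfrac12|\nabla U|^2-\tfrac12\Delta U .
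\]

\begin{theorem}[Weak semiconvexity propagation, {\cite[Theorem 1.1]{CCE25}}]\label{thm:main}
Let $f\in\C^2(\R_{>0})$ satisfy
\begin{equation}\label{eq:fmain}
f''(r)\ge\tfrac12f(r)f'(r)-\tfrac r2\,\kappa_{\A_U+V}(r)\quad\text{for all }r>0,
\qquad \limsup_{r\downarrow0}f(r)\le0 .
\end{equation}
Then, for every $\varphi\in\C^2(\R^d,\R_{>0})$,
\begin{equation}\label{eq:prop}
\forall r>0,\ \kappa_{U-\log\varphi}(r)\ge r^{-1}f(r)
\quad\Longrightarrow\quad
\forall t\ge0,\ \forall r>0,\ \kappa_{U-\log\S_t\varphi}(r)\ge r^{-1}f(r).
\end{equation}
Moreover, suppose that $r\kappa_{\A_U+V}(r)$ is bounded below and that $\liminf_{r\to\infty}\kappa_{\A_U+V}(r)\ge\alpha>0$. Then for each $\eps\in(0,\alpha)$, some $f$ satisfies \eqref{eq:prop} and $\liminf_{r\to\infty}r^{-1}f(r)\ge\sqrt{\alpha-\eps}$.
\end{theorem}

The aim of this article is a simpler proof of this result. The growth conditions that \cite{CCE25} places on $U$, $V$ and $\log\varphi$ have been left out of the statement, because we do not use them. We also prove the general theorem on HJB equations from which \cite{CCE25} deduces it, see Theorem \ref{thm:HJB}.

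\medskip
\noindent\textbf{2. Earlier proofs.}
The proof in \cite{CCE25} extends that of \cite{Con24}. It represents $-\log\S_t\varphi$ as the value function of a stochastic control problem, derives the Pontryagin system, and couples two optimal trajectories by reflection \cite{LR86}. On bounded convex domains with Dirichlet conditions, the same propagation phenomenon had been established by Andrews and Clutterbuck \cite[Theorem 4.1]{AC11}, through a two-point maximum principle. Their argument was adapted to vector fields by Ni \cite{Ni13}, and to coupling by reflection by Gong, Li and Luo \cite{GLL16}. The link between couplings and maximum principles is explained in \cite{PP13}. A forthcoming work on this link is announced in \cite{CCE25}; we have not seen it.

With $\psi_t:=U-\log\S_t\varphi$, all these proofs differentiate the equation in order to follow
\[
Z=\Big\langle\nabla\psi_t(x)-\nabla\psi_t(\hat x),\frac{x-\hat x}{|x-\hat x|}\Big\rangle-f(|x-\hat x|).
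\]
They arrive at a linear inequality for $Z$ with the zero-order term $f'Z$. One must then control this term, and control $Z$ at the boundary of the domain or at infinity. On bounded domains, this takes Hessian estimates near the boundary. On $\R^d$ it is delicate, since \eqref{eq:fmain} contains no bound on $f$ or $f'$.

\medskip
\noindent\textbf{3. Four points instead of two.}
The inequality $Z\ge0$ is equivalent to its integrated form: for $m\in\R^d$, $|e|=1$ and $0<s\le r$,
\begin{equation}\label{eq:four}
\psi_t(m+\tfrac r2e)+\psi_t(m-\tfrac r2e)-\psi_t(m+\tfrac s2e)-\psi_t(m-\tfrac s2e)\ge\frac12\int_s^rf(\rho)\,\d\rho .
\end{equation}
Working with \eqref{eq:four} removes both difficulties. First, at a minimum of the difference of the two sides, optimality in $r$ and $s$ forces $Z$ to vanish at both pairs of points, so that no zero-order term appears. Second, \eqref{eq:four} only involves values of $\psi$. At the two outer points, we may therefore replace $\psi$ by a supersolution that equals $+\infty$ outside a bounded set, and the minimum is then automatically attained.

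Multi-point maximum principles for convexity go back to Korevaar \cite{Kor83}, see also \cite{IL90}. Functions that blow up at the boundary are used to avoid boundary analysis in \cite{ALL97}, and in multiplicative form in \cite{BCR26}. The directions in which we take second derivatives are those of \cite{AC11}. To our knowledge, the use of \eqref{eq:four} with different functions at the outer and inner points is new.

\medskip
\noindent\textbf{Outline of the article.}
Section \ref{sec:results} states the result on HJB equations and reduces both theorems to Proposition \ref{pro:key}. Section \ref{ssec:four} contains the four-point argument, which completes the proof of Theorem \ref{thm:main}. Section \ref{ssec:general} is only needed for Theorem \ref{thm:HJB}, in the case where the matrix $AaA$ is not scalar.

\section{Main results for HJB equations and reductions}\label{sec:results}

Throughout, $\nabla_e$ is the gradient on the unit sphere $\mathbb S^{d-1}$, which is zero when $d=1$. We use the comparison principle, interior regularity and the solvability of the Cauchy-Dirichlet problem for linear parabolic equations \cite{Fri64} without further comment.

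\subsection{Time-dependent anisotropic profiles}

Let $a$ and $A$ be symmetric positive definite matrices, and let $\overline\sigma_A^2$ be the lowest eigenvalue of $AaA$. For time-dependent potentials $U,V$, consider on $[0,T]\times\R^d$ the equation
\begin{equation}\label{eq:HJB}
\partial_t\varphi_t-a\nabla U_t\cdot\nabla\varphi_t-\tfrac12\nabla\varphi_t\cdot a\nabla\varphi_t+\tfrac12\Tr[a\nabla^2\varphi_t]+V_t=0,\qquad\varphi_T=h .
\end{equation}
The reciprocal potential and the profile become
\[
\A:=\tfrac12\nabla U\cdot a\nabla U-\tfrac12\Tr[a\nabla^2U]-\partial_tU,
\qquad
\kappa^A_g(r,e):=r^{-1}\inf_{A(x-\hat x)=re}\langle Aa[\nabla g(x)-\nabla g(\hat x)],e\rangle .
\]

\begin{assumption}[Regularity and growth]\label{ass}
The functions $U$ and $\varphi$ are $\C^{1,2}$, $\varphi$ solves \eqref{eq:HJB}, and $\A+V$ and $\nabla[\A+V]$ are continuous. For some $C_0>0$,
\[
|\nabla U_t(x)|\le C_0(1+|x|),\qquad \min\{V_t(x),\varphi_t(x)\}\ge-C_0(1+|x|^2).
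\]
\end{assumption}

This is weaker than Assumptions 1--2 of \cite{CCE25}. Indeed, $\nabla U$ is Lipschitz there. Either $\nabla V$ is bounded, or $V$ obeys an inequality that gives $V\ge-1/2$ when $x=\hat x$. Either $\nabla\varphi$ has linear growth, or $\varphi$ is coercive.

\begin{theorem}[Weak semiconvexity for HJB, {\cite[Theorem 2.2]{CCE25}}]\label{thm:HJB}
Under Assumption \ref{ass}, let $f\in\C^{1,2,1}([0,T]\times\R_{>0}\times\mathbb S^{d-1})$ satisfy
\begin{gather}
\partial_tf+2\overline\sigma_A^2\,\partial^2_{rr}f\ge f\,\partial_rf-r\kappa^A_{\A_t+V_t}+(4r)^{-1}|\nabla_ef|^2,\label{eq:fHJB}\\
\limsup_{r\downarrow0}\ \sup_{t,e}f_t(r,e)\le0 .\label{eq:bc}
\end{gather}
If $\kappa^A_{U_T+h}\ge r^{-1}f_T$, then $\kappa^A_{U_t+\varphi_t}\ge r^{-1}f_t$ for every $t\in[0,T]$.
\end{theorem}

If \eqref{eq:fHJB} holds with a lower bound in place of $\kappa^A_{\A_t+V_t}$, then it holds as written, so this variant is included.

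\begin{rem}[The condition at $r=0$]
In \cite{CCE25}, the upper limit is written for each fixed $t$, but the proof uses it jointly in $(t,r,e)$, which is \eqref{eq:bc} by compactness. The two readings agree when $f$ does not depend on time. In general, the joint reading is necessary. Take $U=V=\varphi=0$, $a=A=\Id$ and
\[
f_t(r)=-4\partial_r\log[1+G_{T-t}(r)],\qquad G_\tau(r):=\tau^{-1/2}\exp[-r^2/(8\tau)],\quad G_0:=0 .
\]
This function is smooth on $[0,T]\times\R_{>0}$ and satisfies \eqref{eq:fHJB} with equality. Also, $f_T=0$ and $f_t(0+)=0$ for each $t$. Yet $f_t>0=\kappa_{\varphi_t}$ for $t<T$.
\end{rem}

\subsection{Normalised form and cut-offs}

Both theorems reduce to the following setting, in which time runs forward. The matrix $a$ is diagonal with $a\ge\Id$, and $W$, $\nabla W$ are continuous on $[0,T]\times\R^d$. The function $u=e^{-\psi}$ is a positive solution of
\begin{equation}\label{eq:lin}
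\partial_tu=\tfrac12\Tr[a\nabla^2u]-Wu,
\qquad\text{that is,}\qquad
\partial_t\psi=\tfrac12\Tr[a\nabla^2\psi]-\tfrac12\nabla\psi\cdot a\nabla\psi+W .
\end{equation}
It is $\C^{1,2}$ for $t>0$, $\psi_0$ is $\C^2$, and $\psi$, $\nabla\psi$ are continuous up to $t=0$. For $m\in\R^d$, $r>0$ and $e\in\mathbb S^{d-1}$, we set
\[
x_\pm:=m\pm\tfrac r2e,\qquad
\Theta_g(m,r,e):=e\cdot a[\nabla g(x_+)-\nabla g(x_-)].
\]
The profile $f$ is $\C^{1,2,1}$, it satisfies \eqref{eq:bc}, and for all values of the variables,
\begin{equation}\label{eq:hyp}
\Theta_{\psi_0}\ge f_0,\qquad
\Theta_{W_t}\ge\B f:=\partial_tf+f\,\partial_rf-2\,\partial^2_{rr}f+(4r)^{-1}|\nabla_ef|^2 .
\end{equation}

\begin{definition}[Cut-off]
A \emph{cut-off} of $u$ is a continuous, compactly supported function $\underline u$ on $[0,T]\times\R^d$ with $0\le\underline u\le u$, which is $\C^{1,2}$ and satisfies $\partial_t\underline u\le\frac12\Tr[a\nabla^2\underline u]-W\underline u$ on the set $\{t>0,\ \underline u>0\}$.
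\end{definition}

\begin{proposition}[Propagation]\label{pro:key}
In this setting, if $u$ is the pointwise limit of a sequence of cut-offs, then $\Theta_{\psi_t}\ge f_t$ for every $t\in[0,T]$.
\end{proposition}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:HJB}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $u_t:=e^{-U}\S_t\varphi$ is the minimal positive solution of \eqref{eq:lin} for $a=\Id$ and $W=\A_U+V$. Since $\inf_{m,e}\Theta_g=r\kappa_g(r)$, the hypotheses on $f$ and $\varphi$ are exactly \eqref{eq:bc} and \eqref{eq:hyp}. Let $u^n$ solve \eqref{eq:lin} in the ball $B(0,n)$ with zero lateral data and initial datum $\zeta_nu_0$, where $\zeta_n\in\C_c^\infty(B(0,n))$ and $0\le\zeta_n\uparrow1$. Extended by zero, the $u^n$ are cut-offs. They increase to a positive solution with datum $u_0$, which equals $u$ by minimality. Proposition \ref{pro:key} for $a=\Id$ gives \eqref{eq:prop}.

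For the last assertion, set $c:=\sqrt{\alpha-\eps}$. The assumptions provide $b\ge0$ such that $r\kappa_{\A_U+V}(r)\ge c^2r-b$ for all $r>0$. The affine profile $f(r):=cr-b/c$, which already appears in \cite[Section 2.2]{CCE25}, has $f''=0$, $ff'=c^2r-b$ and $f(0)\le0$. Hence it satisfies \eqref{eq:fmain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HJB}]
Reverse time and take $Ax/\overline\sigma_A$ as the new space variable. This replaces $a$ by $AaA/\overline\sigma_A^2\ge\Id$, which we make diagonal by a rotation, and $f$ by $\overline\sigma_A^{-1}f_{T-t}(\overline\sigma_Ar,e)$. Then $\psi:=U+\varphi$ solves \eqref{eq:lin} with $W:=\A+V$. The hypotheses become \eqref{eq:bc} and \eqref{eq:hyp}, and the conclusion becomes $\Theta_{\psi_t}\ge f_t$. The bounds in Assumption \ref{ass} persist with a new $C_0$.

It remains to exhibit cut-offs, which we build from a Lyapunov function. Let
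\begin{equation}\label{eq:D}
\D:=\partial_t+a\nabla\psi\cdot\nabla-\tfrac12\Tr[a\nabla^2\,\cdot\,],
\end{equation}
so that $(\partial_t-\frac12\Tr[a\nabla^2\,\cdot\,]+W)(ug)=u\,\D g$. Equation \eqref{eq:HJB} reads $\D\varphi=V+\frac12\nabla\varphi\cdot a\nabla\varphi$. Set $\Lambda:=\varphi+(C_0+1)(1+|x|^2)\ge1+|x|^2$. By Young's inequality, there is $K>0$ with
\[
\D\Lambda=V+\tfrac12\nabla\varphi\cdot a\nabla\varphi+(C_0+1)\big[2a(\nabla U+\nabla\varphi)\cdot x-\Tr\,a\big]\ge-K(1+|x|^2)\ge-K\Lambda .
\]
Thus the functions $u\,(1-e^{Kt}\Lambda/n)_+$ are cut-offs. They converge to $u$, and Proposition \ref{pro:key} applies.
\end{proof}

\section{Proof of the propagation result}

\subsection{The four-point inequality}\label{ssec:four}

Here we prove Proposition \ref{pro:key} for $a=\Id$. This covers Theorem \ref{thm:main}, and Theorem \ref{thm:HJB} whenever $AaA$ is scalar. For $0<s\le r$, we add to the outer points $x_\pm=m\pm\frac r2e$ the inner points $y_\pm:=m\pm\frac s2e$. Every $\C^1$ function $g$ satisfies
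\begin{equation}\label{eq:int}
g(x_+)+g(x_-)-g(y_+)-g(y_-)=\frac12\int_s^r\Theta_g(m,\rho,e)\,\d\rho .
\end{equation}

\begin{lemma}[Four-point inequality]\label{lem:four}
Let $\underline u$ be a cut-off of $u$, and let $\overline\psi:=-\log\underline u$, with values in $(-\infty,+\infty]$. Then, for all $(t,m,e)$ and $0<s\le r$,
\[
F:=\overline\psi_t(x_+)+\overline\psi_t(x_-)-\psi_t(y_+)-\psi_t(y_-)-\frac12\int_s^rf_t(\rho,e)\,\d\rho\ \ge\ 0 .
\]
\end{lemma}

Letting $\underline u\to u$, we may replace $\overline\psi$ by $\psi$ in this inequality. Dividing by $r-s$ and letting $s\uparrow r$ then gives $\Theta_{\psi_t}\ge f_t$, which is Proposition \ref{pro:key}.

\begin{proof}[Proof of Lemma \ref{lem:four}]
Since $\overline\psi\ge\psi$, we have $F\ge0$ when $s=r$. By \eqref{eq:int} and \eqref{eq:hyp}, we also have $F\ge0$ when $t=0$.

\step{1}{Choice of a minimum}
Let $\mathsf K$ be a closed ball, of diameter $L$, outside which every $\underline u_t$ vanishes. Then $F=+\infty$ unless $x_\pm\in\mathsf K$, in which case $m,y_\pm\in\mathsf K$ and $r\le L$. Set $N:=2\max_{[0,T]\times\mathsf K}|\nabla\psi|$. For $\eps\in(0,1)$, let
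\[
F_\eps:=F+\eps[(N+2)t-s].
\]
By \eqref{eq:bc} and the local uniform continuity of $\nabla\psi$, every small enough $\delta>0$ satisfies
\begin{equation}\label{eq:delta}
\partial_sF_\eps=\tfrac12\big[f_t(s,e)-\Theta_{\psi_t}(m,s,e)\big]-\eps<0\qquad\text{at }s=\delta,\text{ for all }t,e\text{ and }m\in\mathsf K .
\end{equation}
The function $F_\eps$ is continuous with values in $(-\infty,+\infty]$, so it attains its minimum on the compact set $\{\delta\le s\le r,\ x_\pm\in\mathsf K\}$. We may assume that this minimum is finite. We claim that $t=0$ or $s=r$ at the minimum. This gives $F_\eps\ge-\eps L$ for $s\ge\delta$, and the lemma follows by letting $\delta\to0$ and then $\eps\to0$.

Suppose instead that $t>0$ and $s<r$. Then $s>\delta$ by \eqref{eq:delta}, and $\underline u_t(x_\pm)>0$. We are therefore at an unconstrained local minimum in $(m,r,s,e)$, and $\partial_tF_\eps\le0$. Below, $[\,\cdot\,]_4$ denotes the sum of the values at $x_\pm$ minus the sum of the values at $y_\pm$, with $\overline\psi$ in place of $\psi$ at $x_\pm$. Integrals are taken over $\rho\in[s,r]$ at fixed $(t,e)$.

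\step{2}{First derivatives}
Set $p:=\nabla\overline\psi(x_+)-\nabla\overline\psi(x_-)$ and $q:=\nabla\psi(y_+)-\nabla\psi(y_-)$, and let $p^\perp,q^\perp$ be their components orthogonal to $e$. Optimality in $m$, $r$, $s$ and $e$ gives, in this order,
\[
[\nabla\psi]_4=0,\qquad p\cdot e=f(r),\qquad q\cdot e=f(s)-2\eps,\qquad rp^\perp=sq^\perp+\int\nabla_ef .
\]
By the first identity and the parallelogram law, $[\,|\nabla\psi|^2]_4=\frac12(|p|^2-|q|^2)$. By the next two and $|q|\le N$,
\[
(p\cdot e)^2-(q\cdot e)^2=f(r)^2-f(s)^2+4\eps(q\cdot e+\eps)\le2\int f\,\partial_rf+4\eps(N+1).
\]
Since $s^2+\int2\rho=r^2$, the last identity and the Cauchy-Schwarz inequality give
\[
|p^\perp|^2\le|q^\perp|^2+\int(2\rho)^{-1}|\nabla_ef|^2 .
\]
Altogether,
\begin{equation}\label{eq:first}
[\,|\nabla\psi|^2]_4\le\int\big(f\,\partial_rf+(4\rho)^{-1}|\nabla_ef|^2\big)+2\eps(N+1).
\end{equation}

\step{3}{Second derivatives}
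Translating $m$ along a direction $\xi\perp e$ gives $[\partial^2_{\xi\xi}\psi]_4\ge0$. Replacing $(r,s)$ by $(r+2\tau,s+2\tau)$ and differentiating twice at $\tau=0$ gives $[\partial^2_{ee}\psi]_4\ge2\int\partial^2_{rr}f$. Summing over an orthonormal basis,
\begin{equation}\label{eq:second}
[\Delta\psi]_4\ge2\int\partial^2_{rr}f .
\end{equation}

\step{4}{Time derivative}
By \eqref{eq:int} and \eqref{eq:hyp}, $[W]_4\ge\frac12\int\B f$. Since $\psi$ solves the second equation in \eqref{eq:lin} and $\overline\psi$ is a supersolution of it, \eqref{eq:first} and \eqref{eq:second} yield
\begin{align*}
\partial_tF_\eps&\ge\tfrac12[\Delta\psi]_4-\tfrac12[\,|\nabla\psi|^2]_4+[W]_4-\frac12\int\partial_tf+\eps(N+2)\\
&\ge\frac12\int\Big(2\,\partial^2_{rr}f-f\,\partial_rf-(4\rho)^{-1}|\nabla_ef|^2+\B f-\partial_tf\Big)+\eps\ =\ \eps .
\end{align*}
This contradicts $\partial_tF_\eps\le0$.
\end{proof}

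\subsection{General diffusion matrices}\label{ssec:general}

When $a$ is not scalar, $\Theta_g$ is not a derivative along the segment, so \eqref{eq:int} fails and the four-point argument does not apply. We use instead the two-point computation of \cite{AC11,Ni13}, whose anisotropic form is the analytic counterpart of the It\^o computation in \cite{CCE25}. What we add is a localisation on cubes, which handles arbitrary profiles $f$. Constants $C$ may depend on the cube and on the data, but not on the parameters $\eps$ and $K$ of Step 3.

\begin{proof}[Proof of Proposition \ref{pro:key} for diagonal $a\ge\Id$]\leavevmode

\step{1}{Approximation on a cube}
For $R>0$, let $\Omega:=(-\frac\pi2R,\frac\pi2R)^d$ and $\chi(x):=-\sum_i\log\cos(x_i/R)\ge0$. The matrix $a\nabla^2\chi$ is diagonal and positive, and
\begin{equation}\label{eq:chi}
\tfrac12\nabla\chi\cdot a\nabla\chi-\tfrac12\Tr[a\nabla^2\chi]=-\lambda,\qquad\lambda:=\Tr\,a/(2R^2).
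\end{equation}
Let $W^R$ be a mollification of $W$ in space such that $|W^R-W|\le1/R$ on $[0,T]\times\overline\Omega$. It still satisfies \eqref{eq:hyp}. We solve in $\Omega$
\begin{equation}\label{eq:w}
\partial_tw=\tfrac12\Tr[a\nabla^2w]-a\nabla\chi\cdot\nabla w-W^Rw,\qquad w_0=u_0,
\end{equation}
using the classical fact that $a_{ii}(\partial_{ii}^2-2\partial_i\chi\,\partial_i)$ is the Laplacian of the $3$-sphere of radius $R/\sqrt{a_{ii}}$ acting on functions of the latitude $x_i/R$. Thus \eqref{eq:w} is a heat equation on the product $M$ of these spheres, with Lipschitz potential and positive Lipschitz datum. Its solution on $M$ depends only on the latitudes by symmetry, and stays between two positive constants.

On a closed manifold of dimension $n$, the heat kernel satisfies, for $0<t\le T$ and $j\le2$,
\[
|\nabla_x^jk_t(x,y)|\le Ct^{-(n+j)/2}\exp[-\mathrm{dist}(x,y)^2/(Ct)],
\]
see \cite{CLY81,Hsu99}. As the heat semigroup $P_t$ preserves constants, it follows that $\|\nabla^jP_tg\|_\infty\le Ct^{(1-j)/2}\,\mathrm{Lip}(g)$ for $j=1,2$. We insert this in $w_t=P_tu_0-\int_0^tP_{t-s}[W^R_sw_s]\,\d s$, using Gronwall's lemma for $j=1$. Since segments of $\Omega$ lift to geodesics of $M$, the function $\theta:=-\log w$ satisfies
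\begin{equation}\label{eq:theta}
|\nabla\theta|\le C,\qquad|\nabla^2\theta|\le Ct^{-1/2}\qquad\text{on }(0,T]\times\Omega .
\end{equation}
By interior regularity, $\nabla\theta$ is continuous on $[0,T]\times\Omega$ and $\C^{1,2}$ for $t>0$. By \eqref{eq:chi}, $\psi^R:=\chi+\theta$ solves \eqref{eq:lin} in $\Omega$ with potential $W^R-\lambda$.

\step{2}{The two-point inequality}
Let $v:=a\nabla\psi^R$, $\Theta:=\Theta_{\psi^R}$ and $Z:=\Theta-f$, for $x_\pm\in\Omega$. Let $\D$ be the operator \eqref{eq:D} with $\psi^R$ in place of $\psi$, so that $\D v=a\nabla W^R$. In the coordinates $(m,r,e)$, set
\[
\M:=\partial_t+v(x_+)\cdot\nabla_{x_+}+v(x_-)\cdot\nabla_{x_-}-\tfrac12\Tr[(a-e\otimes e)\nabla_m^2\,\cdot\,]-2\,\partial^2_{rr}.
\]
This operator is degenerate parabolic because $a\ge\Id$. It acts as $\D$ on functions of $(t,x_+)$ or of $(t,x_-)$. Its second-order part does not act on $e$, and its transport part maps $r$ to $\Theta$ and $e$ to $\xi/r$, where $\xi:=[v(x_+)-v(x_-)]^\perp$. By \eqref{eq:hyp} and $|\xi-\frac12\nabla_ef|^2\ge0$,
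\begin{equation}\label{eq:MZ}
\M Z=\Theta_{W^R}+\frac{|\xi|^2-\xi\cdot\nabla_ef}r-\partial_tf-\Theta\,\partial_rf+2\,\partial^2_{rr}f\ \ge\ -Z\,\partial_rf .
\end{equation}
Moreover, $f$ is bounded above for bounded $r$, by \eqref{eq:bc}. Together with $a\nabla^2\chi\ge0$, \eqref{eq:chi} and \eqref{eq:theta}, this gives
\begin{equation}\label{eq:bounds}
Z\ge-C,\qquad Z|_{t=0}\ge0,\qquad\partial_r\Theta\ge-Ct^{-1/2},\qquad\D\chi\ge\tfrac14|\nabla\chi|^2-C .
\end{equation}

\step{3}{Maximum principle}
Let $\beta:=\eps e^{K\sqrt t}$ and $b:=\beta\,[1+\chi(x_+)+\chi(x_-)]$, with $\eps,K>0$. On the set $\{Z+b\le0\}$, the points $x_\pm$ stay in a compact part of $\Omega$ because $Z\ge-C$. Then $r$ stays away from $0$, by \eqref{eq:bc} and the continuity of $v$. This set is therefore compact, and it does not meet $\{t=0\}$.

If it is not empty, take one of its points with the smallest $t$. There, $b=-Z\le C$, $\M(Z+b)\le0$ and $\partial_rf=\partial_r\Theta+\partial_rb$. By \eqref{eq:MZ} and \eqref{eq:bounds},
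\[
0\ge b\,\partial_rf+\M b\ge\Big(\frac K2-C\Big)\frac b{\sqrt t}+\beta\sum_\pm\Big(\tfrac14|\nabla\chi(x_\pm)|^2-C|\nabla\chi(x_\pm)|-C\Big).
\]
The sum is bounded below and $\beta\le b$, so the right-hand side is positive if $K$ is large, independently of $\eps$. Hence $Z+b>0$ everywhere. Letting $\eps\to0$ gives $\Theta_{\psi^R_t}\ge f_t$.

\step{4}{Passage to the limit}
The function $e^{-\psi^R}$ vanishes on $\partial\Omega$, starts from $e^{-\chi}u_0$, and solves \eqref{eq:lin} with a potential within $\eta:=\lambda+1/R$ of $W$. For any cut-off $\underline u$ supported in $[0,T]\times\mathsf K$, with $\mathsf K\subset\Omega$ compact, the comparison principle gives
\[
e^{-\eta t-\max_{\mathsf K}\chi}\,\underline u\le e^{-\psi^R}\le e^{\eta t}u .
\]
As $R\to\infty$, both $\eta$ and $\max_{\mathsf K}\chi$ tend to $0$. Since $u$ is a limit of cut-offs, $\psi^R\to\psi$ pointwise. Finally, for fixed $(t,r,e)$, the inequality $\Theta_{\psi_t^R}\ge f_t$ says that $m\mapsto\psi^R_t(x_+)-\psi^R_t(x_-)$ increases at rate at least $f_t(r,e)$ along the vector $ae$. This property passes to pointwise limits, so $\Theta_{\psi_t}\ge f_t$.
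\end{proof}

\begin{thebibliography}{CCE25}\small

\bibitem[ALL97]{ALL97} O. Alvarez, J.-M. Lasry and P.-L. Lions. Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem[AC11]{AC11} B. Andrews and J. Clutterbuck. Proof of the fundamental gap conjecture. \emph{J. Amer. Math. Soc.} 24 (2011). arXiv:1006.1686.

\bibitem[BL76]{BL76} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).

\bibitem[BCR26]{BCR26} P. Bryan, J. Clutterbuck and C. Rankin. Convexity inequalities for eigenvalues and log-concavity of eigenfunctions. arXiv:2605.01334 (2026).

\bibitem[CCE25]{CCE25} L.-P. Chaintron, G. Conforti and K. Eichinger. Propagation of weak log-concavity along generalised heat flows via Hamilton-Jacobi equations. arXiv:2508.07931 (2025).

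\bibitem[CLY81]{CLY81} S. Y. Cheng, P. Li and S.-T. Yau. On the upper estimate of the heat kernel of a complete Riemannian manifold. \emph{Amer. J. Math.} 103 (1981).

\bibitem[Con24]{Con24} G. Conforti. Weak semiconvexity estimates for Schr\"odinger potentials and logarithmic Sobolev inequality for Schr\"odinger bridges. \emph{Probab. Theory Related Fields} 189 (2024).

\bibitem[Fri64]{Fri64} A. Friedman. \emph{Partial differential equations of parabolic type}. Prentice-Hall, 1964.

\bibitem[GLL16]{GLL16} F. Gong, H. Li and D. Luo. A probabilistic proof of the fundamental gap conjecture via the coupling by reflection. \emph{Potential Anal.} 44 (2016). arXiv:1303.2459.

\bibitem[Hsu99]{Hsu99} E. P. Hsu. Estimates of derivatives of the heat kernel on a compact Riemannian manifold. \emph{Proc. Amer. Math. Soc.} 127 (1999).

\bibitem[IL90]{IL90} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990).

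\bibitem[Kor83]{Kor83} N. J. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.} 32 (1983).

\bibitem[LR86]{LR86} T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.} 14 (1986).

\bibitem[Ni13]{Ni13} L. Ni. Estimates on the modulus of expansion for vector fields solving nonlinear equations. \emph{J. Math. Pures Appl.} 99 (2013). arXiv:1107.2351.

\bibitem[PP13]{PP13} A. Porretta and E. Priola. Global Lipschitz regularizing effects for linear and nonlinear parabolic equations. \emph{J. Math. Pures Appl.} 100 (2013). arXiv:1111.1748.

\end{thebibliography}

\end{document}
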